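\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title[A sum of squares formula for heat kernel coefficients]{A sum of squares formula for heat kernel coefficients on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xu expanded the heat kernel coefficients of a K\"ahler manifold over directed graphs, the coefficient of each graph being an alternating sum of recursively defined numbers. We prove a closed formula for this coefficient as the integral of a sum of squared determinants. It shows that every stable graph occurs, with a sign given by the parity of its number of vertices. We extend the formula to Schr\"odinger operators with a coupling $\xi$ to the scalar curvature. The sign rule holds if and only if $\xi\le 1/6$, and we find all graphs that drop out at the endpoint.
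\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $d$, and put
$$\square=g^{i\bar j}\partial_i\partial_{\bar j},\qquad \rho=-\square\log\det g .$$
The underlying Riemannian metric has Laplace operator $\Delta=-2\square$ and scalar curvature $\mathcal P=2\rho$. For $\xi\in\R$ and a smooth real function $Q$, consider
\begin{equation}\label{eqL}
L=\Delta+\xi\mathcal P-2Q=-2(\square-\xi\rho+Q).
\end{equation}
Near the diagonal, the kernel of $e^{-tL}$ has the Minakshisundaram--Pleijel expansion
\begin{equation}\label{eqMP}
H(x,y,t)\sim(4\pi t)^{-d}e^{-\operatorname{dist}(x,y)^2/4t}\sum_{n\ge0}u_n(x,y)t^n,\qquad t\to0^+ .
\end{equation}
The functions $u_n$ are smooth, $u_0(x,x)=1$, and the right-hand side is a formal solution of the heat equation (see \cite{MP} and \cite[Ch.~2]{BGV}). The heat kernel coefficients are $a_n(x)=u_n(x,x)$.

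These invariants are basic in index theory \cite{Gil} and in inverse spectral geometry; see \cite{LX2} for a recent application to K\"ahler manifolds. Polterovich \cite{Pol} and Weingart \cite{Wei} expressed them through powers of the Laplacian. Starting from Polterovich's formula, Liu and Xu determined the individual numerical coefficients in the K\"ahler case. A directed graph $G=(V,E)$ encodes a complete contraction of derivatives of $g_{i\bar j}$ in normal coordinates. It is called stable if all its outdegrees $d_v^+$ and indegrees $d_v^-$ are at least $2$, and its weight is $w(G)=|E|-|V|$.

\begin{theorem}[Liu--Xu \cite{LX}]\label{thLX}
For $L=\Delta$ one has $a_n=\sum_G z(G)\,G$, summed over stable graphs of weight $n$, where
\begin{equation}\label{eqLX}
z(G)=\frac{(-1)^{|V|}2^{n}}{|\Aut(G)|}\,Z(G),\qquad Z(G)=\sum_{C\subseteq E}\frac{(-1)^{|C|}\varphi(G_C)}{(|C|+n)!}.
\end{equation}
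Here $G_C$ is obtained by cutting the edges of $C$ and joining the loose ends to a new vertex, and $\varphi(G_C)$ is its number of strong reductions, defined by a recursion on edge deletions.
\end{theorem}

The sum in \eqref{eqLX} alternates, so it does not reveal the sign of $z(G)$, its size, or whether it vanishes. For the Bergman kernel these questions are governed by a determinant. Xu \cite{Xu} showed that the corresponding coefficient of a connected graph with adjacency matrix $A$ is $-\det(A-I)/|\Aut(G)|$ if $G$ is strongly connected, and zero otherwise.

Our main result is a determinantal formula for the heat kernel. Attach a number $x_e=\frac12+\ii\omega_e$, $\omega_e\in\R$, to each edge, where $\ii=\sqrt{-1}$. For $v\in V$ put
\begin{equation}\label{eqX}
X_v^+=\sum_{e\text{ leaves }v}x_e,\qquad X_v^-=\sum_{e\text{ enters }v}\bar x_e,
\end{equation}
and let $m_v=d_v^++d_v^--2$ and $p_v=X_v^++X_v^--1$. Let $\mathbf X_{uv}$ be the sum of $x_e$ over the edges from $u$ to $v$, and set
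$$\mu_v=X_v^+-\frac{(d_v^+-1)p_v}{m_v},\qquad \sigma_v=\frac{(d_v^+-1)(d_v^--1)|p_v|^2}{m_v^2(m_v+1)}.$$
Then
\begin{equation}\label{eqdet}
Z(G)=\int_{\R^E}\sum_{S\subseteq V}\big|\det(\operatorname{diag}\mu-\mathbf X)_S\big|^2\prod_{v\in V\setminus S}\sigma_v\prod_{v\in V}\frac{|\Gamma(p_v)|^2}{\Gamma(m_v)}\prod_{e\in E}\frac{d\omega_e}{2\pi|x_e|^2},
\end{equation}
where the subscript $S$ selects a principal submatrix. There is no recursion in \eqref{eqdet} and its integrand is positive. Hence \emph{every stable graph occurs in the heat expansion, with sign $(-1)^{|V|}$}.

Formula \eqref{eqdet} is the case $\xi=0$, $Q=0$ of Theorem \ref{main}, which treats the operators \eqref{eqL}. For these the graphs have additional vertices carrying derivatives of $Q$, and we write
\begin{equation}\label{eqan}
a_n=\sum_{G:\,w(G)=n}^{\text{stable}}\frac{(-1)^{|V|}2^n}{|\Aut(G)|}\,Z_\xi(G)\,G ,
\end{equation}
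where $V$ is the set of metric vertices (see Definition \ref{dfgraph}). We determine the exact range of the sign rule. Let $G_1$ be the graph consisting of one metric vertex with two loops.

\begin{theorem}\label{thsign}
Let $G$ be a stable graph having exactly $k$ connected components isomorphic to $G_1$. Then $Z_\xi(G)$ is a polynomial in $\xi$ of the form
$$Z_\xi(G)=\sum_{j\ge k}b_j(G)\Big(\frac16-\xi\Big)^j,\qquad b_j(G)\ge0,\quad b_k(G)>0 .$$
In particular, $Z_\xi(G)>0$ for all $G$ if $\xi<1/6$, and $Z_{1/6}(G)=0$ if and only if $k\ge1$. For $\xi>1/6$ the sign rule fails, because $Z_\xi(G_1)=\frac13-2\xi$.
\end{theorem}

In \S\ref{secsign} we also determine $4^{w(G)}Z(G)$ up to a polynomial factor in the degree of each vertex, and deduce a comparison principle and a divergence theorem for the heat expansion. In \S\ref{seccomp} we compute $a_1$ and $a_2$ for all $\xi$.

\begin{remark}
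Since $G_1=-\rho$, the factor $(\frac16-\xi)^k$ in Theorem \ref{thsign} reflects the resummation of the scalar curvature conjectured by Parker and Toms \cite{PT} and proved by Jack and Parker \cite{JP}. The theorem adds that no other graph vanishes or changes sign for $\xi\le1/6$. The signs refer to monomials in the metric jets, and conversion to covariant derivatives of the curvature may introduce cancellations.
\end{remark}

\begin{remark}
The proof does not use Theorem \ref{thLX} or Polterovich's formula. Expansions of the heat kernel into Feynman graphs with a time variable at each vertex are well known from the worldline formalism; see \cite{BN}, and \cite{DK} for the K\"ahler setting. Our change of variables is a version of Appell's transformation of the heat equation, and the cancellation of cycles is modelled on the combinatorial proof of the matrix-tree theorem \cite{Zei}. The new step is that, after a Mellin transform, the contributions of the outgoing and the incoming half-edges become complex conjugates.
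\end{remark}

\section{A sum of squares formula for the coefficients}\label{secmain}

We first fix our conventions on graphs.

\begin{definition}\label{dfgraph}
A \emph{graph} $G$ is a finite directed graph, possibly with loops and multiple edges, whose vertices are divided into a set $V$ of \emph{metric vertices} and a set $V_Q$ of \emph{potential vertices}. It is \emph{stable} if $d_v^\pm\ge2$ for all $v\in V$. Put
$$m_v=d_v^++d_v^--2\quad(v\in V),\qquad m_v=d_v^++d_v^-+2\quad(v\in V_Q).$$
The \emph{weight} is $w(G)=\frac12\sum_v m_v=|E|-|V|+|V_Q|$. Automorphisms permute vertices and edges and preserve the types of vertices. A \emph{cycle} is a directed cycle without repeated vertices, possibly a loop, and is identified with its set of edges.
\end{definition}

All graphs below are stable, so $m_v\ge2$. At a given point of $M$ take formal normal coordinates, in which
$$g_{i\bar j}=K_{i\bar j},\qquad K=|z|^2-U,$$
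and each monomial of $U$ has degree at least two both in $z$ and in $\bar z$. Place a derivative of $K$ at the origin on each metric vertex and a derivative of $Q$ on each potential vertex, with unbarred indices for outgoing half-edges and barred indices for incoming ones. Contraction along the edges gives a number, again denoted by $G$. Thus $(-1)^{|V|}G$ is the same contraction with $U$ in place of $K$.

These polynomials in the jets are linearly independent in large dimension. Indeed, giving distinct indices to the edges of $G$ produces a monomial from which $G$ can be read off. Moreover, any finite jet can be realized on a torus. So there is at most one formula \eqref{eqan} with coefficients independent of $d$, and in particular $Z_0(G)=Z(G)$ when $V_Q=\emptyset$.

Throughout this section we assume $\xi<1/4$ and put
\begin{equation}\label{eqq}
q=\frac{1-\sqrt{1-4\xi}}2,\qquad \gamma=\frac{q^2}{1-2q},\qquad c=\gamma(\gamma+1)=\frac{\xi^2}{1-4\xi}.
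\end{equation}
Then $q-\xi=q^2$ and $\gamma=2q\gamma+q^2$. For $\xi=0$ all three constants vanish.

In \eqref{eqMP} set $y=0$, replace $t$ by $t/2$, and expand in powers of $z,\bar z$. Write the result as $(2\pi t)^{-d}e^{-K/t}\Psi$, and introduce the variables
$$T=1/t,\qquad W=Tz,\qquad \tau=T-1 .$$
We work with formal series in $W,\bar W,T^{-1},\tau^{-1}$, giving these symbols the weights $-\frac12,-\frac12,1,1$. Each homogeneous part will be a polynomial, and so defines a function of $W$ and $\tau>0$. Since $\operatorname{dist}(z,0)^2=2K+O(|z|^4)$, the series $\Psi$ is of this kind. It equals $1$ plus terms of positive weight, and
\begin{equation}\label{eqPsi0}
\Psi|_{W=0}=\sum_n 2^{-n}a_nT^{-n}.
\end{equation}

Put
$$\cU=TT'\,U(W/T,\bar W/T'),\qquad \Lambda=-\log\det g,\qquad \phi=q\Lambda+\frac\gamma\tau\,\cU .$$
The auxiliary variable $T'$ is set equal to $T$ once the indicated derivatives have been taken. From now on $\partial_i,\partial_{\bar j}$ and the subscripts on $\cU,\Lambda,\phi$ denote derivatives in $W,\bar W$. Thus $g_{i\bar j}=\delta_{ij}-\cU_{i\bar j}$. Let $\square_0=\sum_i\partial_i\partial_{\bar i}$, and let
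$$D=\partial_T+\gamma/\tau,\qquad D'=\partial_{T'}+\gamma/\tau,$$
where $\tau$ is held constant in $DD'$. On the part of $\cU$ of bidegree $(d^+,d^-)$, the operators $D$ and $D'$ multiply by
\begin{equation}\label{eqD}
\frac{\gamma-(d^+-1)s}{\tau}\quad\text{and}\quad\frac{\gamma-(d^--1)s}{\tau},\qquad s=\frac{\tau}{1+\tau}.
\end{equation}
Colons around an operator mean that all derivatives are written to the right of the coefficients.

\begin{lemma}\label{lempde}
The series $\tilde\Psi=e^{-\phi}\Psi$ satisfies $-\frac{d}{dT}\tilde\Psi=(\square_0+\cV)\tilde\Psi$, the derivative being taken at fixed $W$, where
\begin{equation}\label{eqV}
\begin{split}
\square_0+\cV={}&\no{g^{i\bar j}(\partial_i+D'\cU_i+q\Lambda_i)(\partial_{\bar j}+D\cU_{\bar j}+q\Lambda_{\bar j})}\\
&+DD'\cU+q\,g^{i\bar j}(D+D')\cU_{i\bar j}+q^2g^{i\bar j}\Lambda_{i\bar j}+\frac{q^2}{\tau}g^{i\bar j}\cU_{i\bar j}
-\frac{c}{\tau^2}\cU+\frac{Q}{T^2}.
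\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The series $t^{-d}e^{-K/t}\Psi$ is annihilated by $\partial_t-\square+\xi\rho-Q$. Write $K_i,K_{\bar j}$ for the derivatives of $K$ in $z,\bar z$. As $\square K=d$, we get
$$\partial_t\Psi=\no{g^{i\bar j}(\partial_{z^i}-K_i/t)(\partial_{\bar z^j}-K_{\bar j}/t)}\Psi-t^{-2}K\Psi+(Q-\xi\rho)\Psi .$$
In the new variables this reads
$$-\frac{d\Psi}{dT}=\Big(\no{g^{i\bar j}(\partial_i-K_i)(\partial_{\bar j}-K_{\bar j})}+z^i\partial_i+\bar z^j\partial_{\bar j}-K-\xi g^{i\bar j}\Lambda_{i\bar j}+\frac Q{T^2}\Big)\Psi .$$
Let $\alpha_i=\partial_{T'}\cU_i$ and $\beta_{\bar j}=\partial_T\cU_{\bar j}$. One checks on each monomial of $K$ that
\begin{gather*}
\alpha_i=g_{i\bar j}\bar z^j-K_i,\qquad \beta_{\bar j}=g_{i\bar j}z^i-K_{\bar j},\\
\partial_T\partial_{T'}\cU=g_{i\bar j}z^i\bar z^j-z^i\alpha_i-\bar z^j\beta_{\bar j}-K .
\end{gather*}
Therefore
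$$-\frac{d\Psi}{dT}=\Big(\no{g^{i\bar j}(\partial_i+\alpha_i)(\partial_{\bar j}+\beta_{\bar j})}+\partial_T\partial_{T'}\cU-\xi g^{i\bar j}\Lambda_{i\bar j}+\frac Q{T^2}\Big)\Psi .$$
Substituting $\Psi=e^\phi\tilde\Psi$ adds $\phi_i$ to $\alpha_i$ and $\phi_{\bar j}$ to $\beta_{\bar j}$. It also produces the zeroth order terms
\begin{align*}
g^{i\bar j}\phi_{i\bar j}+\frac{d\phi}{dT}={}&q\,g^{i\bar j}\Lambda_{i\bar j}+\frac\gamma\tau g^{i\bar j}\cU_{i\bar j}+q\,g^{i\bar j}(\partial_T+\partial_{T'})\cU_{i\bar j}\\
&+\frac\gamma\tau(\partial_T+\partial_{T'})\cU-\frac{\gamma}{\tau^2}\cU .
\end{align*}
Now \eqref{eqV} follows from $q-\xi=q^2$, $\gamma=2q\gamma+q^2$ and $c=\gamma^2+\gamma$.
\end{proof}

Write $\cV=\sum_{k\ge1}\cV_k$, where $k$ runs over integers and half-integers and $\cV_k$ raises weights by $k+1$.

\begin{lemma}\label{lemdyson}
For $n\ge1$, the number $2^{-n}a_n$ is the limit as $\epsilon\to0^+$ of
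$$\sum_{r\ge1}\ \sum_{k_1+\dots+k_r=n}\ \int_{\epsilon<\tau_1<\dots<\tau_r}e^{\tau_1\square_0}\cV_{k_1}(\tau_1)e^{(\tau_2-\tau_1)\square_0}\cV_{k_2}(\tau_2)\cdots\cV_{k_r}(\tau_r)1\Big|_{W=0}d\tau .$$
\end{lemma}

\begin{proof}
Let $\tilde\Psi_k$ be the part of weight $k$, so that $\tilde\Psi_0=1$. In $\tilde\Psi_k$, the coefficient of a monomial of degree $l$ in $W,\bar W$ is $O(\tau^{-k-l/2})$ as $\tau\to\infty$. Hence the polynomial $e^{\tau\square_0}\tilde\Psi_k(\tau)$ has coefficients $O(\tau^{-k})$. For $k>0$, Lemma \ref{lempde} therefore gives
$$e^{\tau\square_0}\tilde\Psi_k(\tau)=\sum_{1\le j\le k}\int_\tau^\infty e^{\tau'\square_0}\cV_j(\tau')\tilde\Psi_{k-j}(\tau')\,d\tau' .$$
By iteration, the sum in the statement equals $e^{\epsilon\square_0}\tilde\Psi_n(\epsilon)|_{W=0}$. A monomial of $\tilde\Psi$ containing $\tau^{-j}$ has degree $l\ge4j$ in $W,\bar W$, and it contributes $O(\epsilon^{l/2-j})$. So only the monomials with $l=0$ survive in the limit, and \eqref{eqPsi0} applies.
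\end{proof}

We next translate Lemma \ref{lemdyson} into graphs.

\begin{definition}\label{dfopen}
Let $S\subseteq V$. An \emph{out-set} on $S$ is a set $f$ of edges that start at distinct vertices of $S$. The remaining vertices of $S$ are its \emph{roots}. An \emph{in-set} $f'$ on $S$ and its roots are defined likewise, with ``end'' in place of ``start''. The cycles of an out-set or in-set are vertex-disjoint, and if there are none we call it a \emph{forest}.

A pair $(f,f')$ is \emph{admissible} if every cycle of either set has at most one edge outside the other set. An \emph{opening} of an admissible pair is a pair of forests $(F,F')$ obtained as follows. For each common cycle of $f$ and $f'$, choose one of its edges and delete it from both sets. From each other cycle of $f$, delete its edge outside $f'$, and from each other cycle of $f'$, delete its edge outside $f$. A pair that is not admissible has no openings.
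\end{definition}

Give each vertex a variable $s_v\in(0,1)$. Writing $c(f)$ for the number of cycles of $f$, put
$$r_f=q^{c(f)}\prod_{v\text{ root of }f}\big(\gamma-(d_v^+-1)s_v\big),\qquad r'_{f'}=q^{c(f')}\prod_{v\text{ root of }f'}\big(\gamma-(d_v^--1)s_v\big).$$
For an out-forest $F$, an in-forest $F'$ and a polynomial $h(s)$, define
\begin{equation}\label{eqI}
I(h;F,F')=\int_{\R^{V\cup V_Q}}h(s)\prod_v\big(s_v(1-s_v)\big)^{m_v/2}\prod_{e:\,u\to v}\kappa_e(y_u-y_v)\,dy ,
\end{equation}
where $s_v=e^{y_v}/(1+e^{y_v})$ and
$$\kappa_e(y)=\begin{cases}
e^{-|y|/2},& e\notin F\cup F',\\
e^{y/2}\,1_{y<0},& e\in F\setminus F',\\
e^{-y/2}\,1_{y>0},& e\in F'\setminus F,\\
\delta(y),& e\in F\cap F'.
\end{cases}$$
The edges of $F\cap F'$ divide the vertices into directed paths, some of which are single vertices. An edge of $F\setminus F'$ starts at the last vertex of a path, and it ends on a different path because $F$ has no cycle. The symmetric statement holds for $F'\setminus F$. So \eqref{eqI} is an ordinary, absolutely convergent integral with one variable for each path.

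\begin{proposition}\label{propforest}
Formula \eqref{eqan} holds with
\begin{equation}\label{eqforest}
Z_\xi(G)=\sum_{S\subseteq V}(-c)^{|V\setminus S|}\sum_{f,f'}\ \sum_{(F,F')}I(r_fr'_{f'};F,F'),
\end{equation}
where $f$ and $f'$ run over the out-sets and in-sets on $S$, and $(F,F')$ runs over the openings of $(f,f')$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\cV$ as a sum of blocks.} Represent $\cU$ by a metric vertex. The geometric series for $g^{i\bar j}$ is then the sum of all directed paths of such vertices. A \emph{block} is a path $v_1\to\dots\to v_k$, $k\ge1$, with one of the following endings at $v_k$:
\begin{enumerate}
\item[(a)] an outgoing half-edge contracted with $\partial_{\bar j}$;
\item[(b)] the operator $D$ applied to $v_k$;
\item[(c)] a closing edge from $v_k$ to some $v_j$, with a factor $q$.
\end{enumerate}
It also has one of the following endings at $v_1$:
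\begin{enumerate}
\item[(a$'$)] an incoming half-edge contracted with $\partial_i$;
\item[(b$'$)] the operator $D'$ applied to $v_1$;
\item[(c$'$)] a closing edge from some $v_l$ to $v_1$, with a factor $q$.
\end{enumerate}
We allow a single edge $v_k\to v_1$ to serve as both (c) and (c$'$), and then its factor is $q^2/\tau$. Finally there are two special blocks, namely an \emph{inactive} metric vertex $-c\,\cU/\tau^2$ and a potential vertex $Q/T^2$.

We claim that $\cV$ is the sum of all blocks. Say that the endings (a), (b), (c) occupy $\emptyset$, $\{v_k\}$, $\{v_j,\dots,v_k\}$, and that (a$'$), (b$'$), (c$'$) occupy $\emptyset$, $\{v_1\}$, $\{v_1,\dots,v_l\}$. The series $\Lambda_i=g^{a\bar b}\cU_{a\bar bi}$ is the sum of all cycles with one additional outgoing half-edge, and $\Lambda_{\bar j}$ is the same with an incoming one. So the blocks whose endings occupy disjoint sets add up to the first line of \eqref{eqV}, minus $\square_0$. The other blocks are as follows.
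\begin{itemize}
\item Endings (b), (b$'$) with $k=1$ give $DD'\cU$.
\item Endings (b), (c$'$) with $l=k$ and (c), (b$'$) with $j=1$ give $q\,g^{i\bar j}(D+D')\cU_{i\bar j}$.
\item Two distinct closing edges with $j=l$ or $j<l$ give $q^2$ times the first or the second term, respectively, of
\begin{equation}\label{eqrho}
g^{i\bar j}\Lambda_{i\bar j}=g^{i\bar j}g^{a\bar b}\cU_{ia\bar j\bar b}+g^{i\bar j}g^{a\bar b}g^{p\bar r}\cU_{ia\bar r}\,\cU_{p\bar j\bar b}.
\end{equation}
\item A common closing edge gives $q^2\tau^{-1}g^{i\bar j}\cU_{i\bar j}$.
\end{itemize}
This proves the claim. A block belongs to $\cV_{k'}$, where $k'$ is half the sum of $m_v$ over its vertices.

\emph{Step 2: Wick's rule.} The operator $e^{\tau\square_0}$ is the expectation over a complex Brownian motion at time $\tau$, and it commutes with derivatives. So the integrand in Lemma \ref{lemdyson} is evaluated as follows. Each derivative in an ending (a) or (a$'$) removes a factor $\bar W$ or $W$ from a later block, which creates an edge. The remaining factors $W$ and $\bar W$ are paired in all possible ways, each pair creating an edge $u\to v$ with the factor $\min(\tau_u,\tau_v)$. A term is thus a graph $G$ of weight $n$ divided into blocks. As usual, the factorials in the Taylor series of $U$ and $Q$, together with the sum over the time orderings of the blocks, leave the factor $(-1)^{|V|}G/|\Aut(G)|$ in front of the sum over all block structures on $G$. The times of the blocks are then constrained only by the edges of types (a) and (a$'$).

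Given a block structure, let $S$ be the set of metric vertices that are not inactive. Let $f$ consist of the path edges and the edges of types (a), (c), and let $f'$ consist of the path edges and the edges of types (a$'$), (c$'$). Time is constant on a block and increases strictly along an edge of type (a). Hence the cycles of $f$ are exactly those created by the endings (c), and similarly for $f'$. So $(f,f')$ is admissible, and deleting the closing edges is an opening.

Conversely, let $(F,F')$ be an opening of $(f,f')$, and take the paths of $F\cap F'$ as blocks. What remains of each opened cycle lies in $F\cap F'$, so the deleted edges are closing edges of these paths. The edges of $F\setminus F'$ and $F'\setminus F$ give the endings (a) and (a$'$), and the roots of $f$ and $f'$ give (b) and (b$'$). The two constructions are inverse to each other.

\emph{Step 3: the value of a term.} Put $\tau_v=e^{y_v}$. In the four cases, $\sqrt{\tau_u\tau_v}\,\kappa_e(y_u-y_v)$ equals
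$$\min(\tau_u,\tau_v),\qquad \tau_u1_{\tau_u<\tau_v},\qquad \tau_v1_{\tau_v<\tau_u},\qquad \tau_u\tau_v\,\delta(\tau_u-\tau_v).$$
With these kernels on the edges, the measure in \eqref{eqI} becomes $\tau_v^{-2}(1+\tau_v)^{-m_v}d\tau_v$ at a metric vertex and $(1+\tau_v)^{-m_v}d\tau_v$ at a potential vertex. The powers of $1+\tau_v$ are those in $\cU$ and $Q/T^2$. At an inactive vertex, $\tau_v^{-2}$ is part of the block. At $v\in S$, assign one factor $\tau_v^{-1}$ to the outgoing side and one to the incoming side. At a root it combines with $r_f$ or $r'_{f'}$ to give \eqref{eqD}. Otherwise it cancels the factor $\tau_v$ in the kernel of the edge of $f$ or $f'$ on that side. The only exception is a common closing edge, where one factor $\tau^{-1}$ is left over, as required. So the term equals $(-c)^{|V\setminus S|}I(r_fr'_{f'};F,F')$, and absolute convergence allows us to let $\epsilon\to0$.
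\end{proof}

The terms of \eqref{eqforest} still have both signs, and we now pass to the Mellin transform. Define $x_e$ and $X_v^\pm$ as in \eqref{eqX}, and for all vertices put
$$\nu_v=\operatorname{Im}(X_v^++X_v^-),\qquad p_v=\frac{m_v}2+\ii\nu_v .$$
At a metric vertex $p_v=X_v^++X_v^--1$, as in the introduction. For a set $N$ of edges write $x^N=\prod_{e\in N}x_e$, and define $(x-1)^N$ and $\bar x^N$ similarly. For a polynomial $A$ in $s,x,\bar x$, set
$$\langle A\rangle=\int_{\R^E}\Big(\int_{(0,1)^{V\cup V_Q}}A\prod_vs_v^{p_v-1}(1-s_v)^{\bar p_v-1}ds_v\Big)\prod_e\frac{d\omega_e}{2\pi|x_e|^2}.$$
The next lemma is an application of Fourier inversion, proved in the appendix.

\begin{lemma}\label{lemfourier}
For an out-forest $F$, an in-forest $F'$ and a polynomial $h(s)$, the outer integral in $\langle h\,x^F\bar x^{F'}\rangle$ converges absolutely, and $\langle h\,x^F\bar x^{F'}\rangle=I(h;F,F')$.
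\end{lemma}

For an out-set or in-set $f$, let $f_0$ be the set of its edges that lie on none of its cycles, and put
$$\Pi_f=x^{f_0}\prod_{C\text{ cycle of }f}\big(x^C-(x-1)^C\big).$$

\begin{lemma}\label{lemcycle}
For an out-set $f$, an in-set $f'$ and a polynomial $h(s)$,
$$\langle h\,\Pi_f\overline{\Pi_{f'}}\rangle=\sum_{(F,F')}\langle h\,x^F\bar x^{F'}\rangle ,$$
where the sum is over the openings of $(f,f')$.
\end{lemma}

\begin{proof}
Every integrand below is a linear combination of those in Lemma \ref{lemfourier}, and so is absolutely integrable. Given a cycle $C$, consider the lines in $\R^E$ obtained by adding the same $\eta\in\R$ to $\omega_e$ for all $e\in C$. The numbers $p_v$ are constant on these lines. By Fubini's theorem, we may replace an integrand by another one with the same integral over each line.

Let $\emptyset\ne N\subseteq C$, and let $B(\eta)=b\,(-\ii\eta)^{|N|-1}+\cdots$ be a polynomial of degree less than $|N|$. Along such a line we have
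\begin{equation}\label{eqline}
\int_\R\frac{x^N-(x-1)^N}{|x^N|^2}\,B(\eta)\,\frac{d\eta}{2\pi}=b .
\end{equation}
Indeed, the integrand is $B/\bar x^N-B/(-x)^N$, because $x_e-1=-\bar x_e$. Both fractions equal $b/(-\ii\eta)+O(\eta^{-2})$ at infinity. The first has its poles in the lower half-plane and the second in the upper half-plane, so \eqref{eqline} follows by residues. We also use $\int d\eta/(2\pi|x_e|^2)=1$. The cycles are now treated one at a time, in three stages.

First let $C$ be a common cycle of $f$ and $f'$. It is disjoint from their other cycles. Apply \eqref{eqline} with $N=C$ and $B=\bar x^C-(\bar x-1)^C$, for which $b=|C|$. It shows that $|x^C-(x-1)^C|^2$ may be replaced by $\sum_{e\in C}x^{C\setminus e}\bar x^{C\setminus e}$. This opens the common cycles, and we continue with each summand separately.

Next let $C$ be another cycle of $f$. Apply \eqref{eqline} with $N=C$, taking for $B$ the factor that comes from $\overline{\Pi_{f'}}$. Its degree in $\eta$ is at most $|C\cap f'|$, so the result is zero unless $C\setminus f'$ is a single edge $e$. In that case $b$ is obtained from $B$ by omitting the edges of $C$ from all products. We may therefore replace $x^C-(x-1)^C$ by $x^{C\setminus e}$, and $B$ by $b\,\bar x^{C\setminus e}$. After all these cycles are treated, $\Pi_f$ has become the monomial $x^F$ of a forest. The factor of each remaining cycle $C'$ of $f'$ has become
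$$\bar x^{C'\setminus N}\big(\bar x^N-(\bar x-1)^N\big),\qquad\text{with } N\subseteq C',\quad C'\setminus N\subseteq F .$$
Here $N\not\subseteq F$, since $F$ has no cycle.

Finally integrate along such a cycle $C'$. The edges of $C'\setminus N$ contribute $x_e\bar x_e/|x_e|^2=1$. Apply the complex conjugate of \eqref{eqline}, with the polynomial $x^{F\cap N}$. The result is zero unless $N\setminus F$ is a single edge $e'$, and then the factor of $C'$ may be replaced by $\bar x^{C'\setminus e'}$. Every edge deleted from $f$ lies outside $f'$ or on a common cycle, so $N\setminus F=C'\setminus f$. We have obtained exactly the openings of Definition \ref{dfopen}.
\end{proof}

We can now state the general formula. For $v\in V$ and a cycle $C$, put
\begin{gather*}
\mu_v=\gamma+X_v^+-\frac{(d_v^+-1)p_v}{m_v},\qquad \sigma_v=\frac{(d_v^+-1)(d_v^--1)|p_v|^2}{m_v^2(m_v+1)}-c,\\
\chi_C=(1-q)\,x^C+q\,(x-1)^C .
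\end{gather*}
For $S\subseteq V$ define
\begin{equation}\label{eqPhi}
\Phi_S=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}(-\chi_C)\prod_{v\in S,\ v\text{ not on }\mathcal C}\mu_v ,
\end{equation}
where $\mathcal C$ runs over all families, possibly empty, of vertex-disjoint cycles with vertices in $S$. For $\xi=0$ this is the cycle expansion of $\det(\operatorname{diag}\mu-\mathbf X)_S$.

\begin{theorem}\label{main}
Let $\xi<1/4$. The heat kernel coefficients of $L$ are given by \eqref{eqan}, with
\begin{equation}\label{eqmain}
Z_\xi(G)=\int_{\R^E}\sum_{S\subseteq V}|\Phi_S|^2\prod_{v\in V\setminus S}\sigma_v\prod_{v\in V\cup V_Q}\frac{|\Gamma(p_v)|^2}{\Gamma(m_v)}\prod_{e\in E}\frac{d\omega_e}{2\pi|x_e|^2}.
\end{equation}
The integral converges absolutely.
\end{theorem}

\begin{proof}
Let $\Phi_S^+(s)$ be \eqref{eqPhi} with $\mu_v$ replaced by $\gamma+X_v^+-(d_v^+-1)s_v$. Let $\Phi_S^-(s)$ be \eqref{eqPhi} with $\chi_C$ replaced by $\overline{\chi_C}$ and $\mu_v$ by $\gamma+X_v^--(d_v^--1)s_v$.

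Expand each $X_v^+$ in $\Phi^+_S$ as a sum over edges. The chosen edges and the cycles of $\mathcal C$ together form an out-set $f$. Each cycle $C$ of $f$ either belongs to $\mathcal C$ or does not, so its total factor is $x^C-\chi_C=q(x^C-(x-1)^C)$. Thus
$$\Phi_S^+=\sum_fr_f\,\Pi_f,\qquad\text{and likewise}\qquad\Phi_S^-=\sum_{f'}r'_{f'}\,\overline{\Pi_{f'}} .$$
Proposition \ref{propforest} and Lemmas \ref{lemfourier} and \ref{lemcycle} now give
\begin{equation}\label{eqpair}
Z_\xi(G)=\sum_{S\subseteq V}(-c)^{|V\setminus S|}\langle\Phi_S^+\Phi_S^-\rangle ,
\end{equation}
with absolutely convergent outer integrals.

It remains to integrate over $s$. The complex measure $s^{p-1}(1-s)^{\bar p-1}ds$ with $p+\bar p=m$ has total mass $|\Gamma(p)|^2/\Gamma(m)$. After normalization, its mean is $p/m$ and the mean of $(s-p/m)^2$ is $|p|^2/(m^2(m+1))$. For $v\in V$ we have $\operatorname{Re}\mu_v=\gamma+\frac12$, and the identity $X_v^++X_v^-=p_v+1$ gives
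$$\gamma+X_v^--\frac{(d_v^--1)p_v}{m_v}=2\gamma+1-\mu_v=\bar\mu_v .$$
So $\Phi_S^+$ and $\Phi_S^-$ take the conjugate values $\Phi_S$ and $\overline{\Phi_S}$ at the point $s_v=p_v/m_v$. Expanding around that point,
\begin{align*}
\Phi_S^+&=\sum_{J\subseteq S}\Phi_{S\setminus J}\prod_{v\in J}(1-d_v^+)\Big(s_v-\frac{p_v}{m_v}\Big),\\
\Phi_S^-&=\sum_{J\subseteq S}\overline{\Phi_{S\setminus J}}\prod_{v\in J}(1-d_v^-)\Big(s_v-\frac{p_v}{m_v}\Big).
\end{align*}
The cross terms integrate to zero. The normalized integral of $\Phi_S^+\Phi_S^-$ is therefore $\sum_{J\subseteq S}|\Phi_{S\setminus J}|^2\prod_{v\in J}(\sigma_v+c)$. Inserting this in \eqref{eqpair} and collecting the terms with the same set $S\setminus J$ gives \eqref{eqmain}.
\end{proof}

\section{Signs and sizes of the coefficients}\label{secsign}

\begin{proof}[Proof of Theorem \ref{thsign}]
For $v\in V$, the integers $A=d_v^+-1$ and $B=d_v^--1$ are positive, and
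\begin{equation}\label{eqsigma}
\sigma_v=\frac{AB}{A+B+1}\Big(\frac14+\frac{\nu_v^2}{m_v^2}\Big)-\frac{\xi^2}{1-4\xi}.
\end{equation}
The first term is at least $1/12$, with equality only if $A=B=1$ and $\nu_v=0$. At $\xi=1/6$ we have $\xi^2/(1-4\xi)=1/12$. So all $\sigma_v\ge0$, and $Z_{1/6}(G)\ge0$ by Theorem \ref{main}.

If $v$ meets an edge that is not a loop, then $\nu_v\ne0$ for almost all $\omega$. Hence $\sigma_v>0$ almost everywhere, unless $v$ forms a component $G_1$. The term $S=\emptyset$ of \eqref{eqmain} then shows that $Z_{1/6}(G)>0$ when $k=0$.

For arbitrary real $\xi$, regard $L$ as the operator with coupling $1/6$ and potential $Q+(\frac16-\xi)\rho$. By \eqref{eqrho} and the geometric series for $g^{i\bar j}$, each derivative of $\rho$ at the origin is a combination of contractions of derivatives of $U$ with nonnegative coefficients. Substitute this into the formula for coupling $1/6$. We obtain a formula \eqref{eqan} for every $\xi$, in which each $Z_\xi(G)$ is a polynomial in $\frac16-\xi$ with nonnegative coefficients. By uniqueness it agrees with \eqref{eqmain} for $\xi<1/4$.

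The integral \eqref{eqmain} factors over the connected components of $G$, so the polynomial $Z_\xi(G)$ does too. Example \ref{exone} below gives $Z_\xi(G_1)=2(\frac16-\xi)$, and every other connected graph has $Z_{1/6}>0$. Thus the order of vanishing at $\xi=1/6$ is exactly $k$.
\end{proof}

For the Laplacian we can also bound each coefficient from both sides.

\begin{proposition}\label{propbound}
For every stable graph without potential vertices,
$$\prod_{v\in V}\frac{(d_v^+-1)(d_v^--1)}{2(d_v^++d_v^--1)^2}\le 4^{w(G)}Z(G)\le\prod_{v\in V}16\,d_v^+d_v^- .$$
\end{proposition}

\begin{proof}
Keeping only $S=\emptyset$ in \eqref{eqmain}, and using \eqref{eqsigma} and Lemma \ref{lemfourier}, we get
$$Z(G)\ge I(1;\emptyset,\emptyset)\prod_v\frac{(d_v^+-1)(d_v^--1)}{4(m_v+1)} .$$
We have $s_v(1-s_v)\ge e^{-|y_v|}/4$ and $|y_u-y_v|\le|y_u|+|y_v|$. Hence
$$I(1;\emptyset,\emptyset)\ge\prod_v2^{-m_v}\int_\R e^{-(m_v+1)|y|}dy=4^{-w(G)}\prod_v\frac2{m_v+1},$$
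which gives the lower bound.

For $\xi=0$, the only nonzero terms of \eqref{eqforest} have $S=V$ and $f=F$, $f'=F'$ forests. The kernels other than $\delta$ are at most $1$. A path of $F\cap F'$ with $\sum m_v=m$ contributes at most $\int_0^1(s(1-s))^{m/2-1}ds\le4^{1-m/2}$. So $|I(h;F,F')|\le4^{|V|-w(G)}\sup|h|$. Each vertex is either a root of $F$ or the start of one of $d_v^+$ possible edges, whence $\sum_F\sup|r_F|\le\prod_v(2d_v^+-1)$. The same argument applies to $F'$, and the upper bound follows.
\end{proof}

\begin{corollary}
{\rm(i)} Let $\xi\le1/6$. Let $(U,Q)$ and $(\hat U,\hat Q)$ be the Taylor series, in normal coordinates, at points of two K\"ahler manifolds of the same dimension. Suppose that each coefficient of $\hat U$ and $\hat Q$ is at least the absolute value of the corresponding coefficient of $U$ and $Q$. Then $|a_n|\le\hat a_n$ for all $n$.

{\rm(ii)} Let $L=\Delta$, and suppose that $U\ne0$ has nonnegative coefficients. Then $a_n\ge0$ for all $n$, and $\limsup_n(a_n/n!)^{1/n}>0$. In particular the heat expansion diverges for every $t\neq0$.
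\end{corollary}

\begin{proof}
By Theorem \ref{thsign}, $a_n$ is a polynomial with nonnegative coefficients in the Taylor coefficients of $U$ and $Q$. This proves (i) and the first claim of (ii).

Let $\lambda z^\alpha\bar z^\beta$, $\lambda>0$, be a term of $U$, and put $l=|\alpha|+|\beta|$. Since $U$ is real, it also contains $\lambda z^\beta\bar z^\alpha$. By (i) we may assume that $U$ has no other terms. For $n=N(l-2)$, the contributing graphs have $2N$ vertices of total degree $l$. By Proposition \ref{propbound} they satisfy $Z(G)\ge C^{-N}$, with $C$ depending only on $l$. By Wick's rule, the sum of $G/|\Aut(G)|$ over these graphs is the expectation of $U^{2N}/(2N)!$ for the standard Gaussian measure on $\mathbb C^d$. This is at least
$$\frac{\lambda^{2N}}{(2N)!}\prod_{i=1}^d\big(N(\alpha_i+\beta_i)\big)!\ \ge\ \lambda^{2N}d^{-Nl}\frac{(Nl)!}{(2N)!}\ \ge\ \lambda^{2N}d^{-Nl}\,n!,$$
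which proves (ii).
\end{proof}

\begin{remark}
For real analytic metrics one has $|a_n|\le AB^nn!$ for some constants $A,B$; see Li, Li and Tang \cite{LLT}. Part (ii) shows that this order of growth is attained by every nonflat analytic K\"ahler germ for which $U$ has nonnegative coefficients.
\end{remark}

\section{Computations of $a_1$ and $a_2$}\label{seccomp}

In this section $Q=0$. We compute for $\xi<1/4$, and the results extend to all $\xi$ because they are polynomials.

\begin{example}\label{exone}
Let $G_{l-1}$ consist of one vertex with $l\ge2$ loops. Then $m=2l-2$ and $p=l-1$, and
$$\Phi_V=\gamma+ql-\frac{l-1}2,\qquad \sigma=\frac{(l-1)^2}{4(2l-1)}-c .$$
By \eqref{eqq} we have $\Phi_V^2-c=\frac14(l-1)^2-\xi l(l-1)$. None of these quantities depends on $\omega$, so \eqref{eqmain} gives
$$Z_\xi(G_{l-1})=\frac{l!\,(l-2)!}{(2l-3)!}\Big(\frac{l-1}{2(2l-1)}-\xi\Big).$$
In particular $Z_\xi(G_1)=2(\frac16-\xi)$ and $Z_\xi(G_2)=\frac15-\xi$. Since $G_1=-\rho$ and $|\Aut(G_1)|=2$, we recover $a_1=(\frac16-\xi)\mathcal P$.
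\end{example}

\begin{example}
Besides $G_2$ and $G_1\sqcup G_1$, the stable graphs of weight $2$ are the graphs $H_1$ and $H_2$ with adjacency matrices $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$. We evaluate \eqref{eqpair} by Lemma \ref{lemfourier}. Each edge that is not a loop produces a term containing $\delta$, equal to
$$\int_0^1(\gamma+2q-s)^2s(1-s)\,ds=\frac1{20}-\frac\xi3+\frac c6 .$$
For $H_j$ put $\gamma_j=\gamma+(2-j)q$. The remaining terms add up to
$$2\iint_{0<s<s'<1}\big((\gamma_j+j-s)^2-c\big)\big((\gamma_j-s')^2-c\big)\Big(\frac{s(1-s')}{s'(1-s)}\Big)^jds\,ds' .$$
This equals $\frac1{36}-\frac c3$ for $j=1$, where we use $\gamma_1^2=c$, and $\frac19-\frac{2c}3$ for $j=2$. Hence
$$Z_\xi(H_1)=\frac{23}{180}-\frac23\xi,\qquad Z_\xi(H_2)=\frac{14}{45}-\frac43\xi .$$
The automorphism groups of $G_2$, $G_1\sqcup G_1$, $H_1$, $H_2$ have orders $6,8,2,8$, so
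$$a_2=-\frac23\Big(\frac15-\xi\Big)G_2+2\Big(\frac16-\xi\Big)^2G_1^2+\Big(\frac{23}{90}-\frac43\xi\Big)H_1+\Big(\frac7{45}-\frac23\xi\Big)H_2 .$$
At $\xi=0$ these are the values found in \cite[\S3]{LX}. Substituting $H_1=|Ric|^2$, $H_2=|R|^2$ and $G_2=-\square\rho+|R|^2+2|Ric|^2$, we obtain
$$a_2=\frac23\Big(\frac15-\xi\Big)\square\rho+2\Big(\frac16-\xi\Big)^2\rho^2-\frac1{90}|Ric|^2+\frac1{45}|R|^2 ,$$
which is the classical formula (see \cite{Gil}) written with K\"ahler curvature tensors.
\end{example}

\appendix

\section{Fourier inversion on forests}

We prove Lemma \ref{lemfourier}. The function $\psi(y)=h(s)\prod_v(s_v(1-s_v))^{m_v/2}$ is a Schwartz function of $y$. Since $dy_v=ds_v/(s_v(1-s_v))$, the inner integral of $h$ in the definition of $\langle\,\cdot\,\rangle$ is its Fourier transform
$$\hat\psi(\nu)=\int\psi(y)\,e^{\ii\nu\cdot y}dy,\qquad\text{where}\quad \nu\cdot y=\sum_{e:\,u\to v}\omega_e(y_u-y_v).$$

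For absolute convergence, use $2|x^F\bar x^{F'}|\le|x^F|^2+|x^{F'}|^2$. By symmetry it suffices to integrate $|\hat\psi(\nu)|\prod_{e\notin F}|x_e|^{-2}$. An undirected cycle in an out-set is necessarily directed, so $F$ is also a forest as an undirected graph. Hence, when the other variables are fixed, $(\omega_e)_{e\in F}\mapsto\nu$ is an injective affine map with a fixed linear part. As $\hat\psi$ decreases rapidly, the integral over these variables is bounded uniformly in the others. The remaining factors $|x_e|^{-2}$ are integrable.

We may therefore insert the factor $e^{-\epsilon|\omega|^2/2}$ and let $\epsilon\to0$ afterwards. The four kernels $\kappa_e$ in \eqref{eqI} are the inverse Fourier transforms of $|x_e|^{-2}$, $\bar x_e^{-1}$, $x_e^{-1}$ and $1$. By Fubini's theorem, the regularized integral is \eqref{eqI} with each $\kappa_e$ convolved with the Gaussian density of variance $\epsilon$.

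Choose as coordinates one $y_v$ on each path of $F\cap F'$, together with the numbers $(y_u-y_v)/\sqrt\epsilon$ for the edges $u\to v$ of $F\cap F'$. The kernels of these edges become standard Gaussian densities. All the other kernels are bounded by $1$. They converge almost everywhere, since the discontinuous ones join different paths. By dominated convergence the limit is $I(h;F,F')$. \qed

\begin{thebibliography}{99}

\bibitem{BN} F. Bastianelli and P. van Nieuwenhuizen, \emph{Path integrals and anomalies in curved space}, Cambridge University Press, 2006.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{DK} M. R. Douglas and S. Klevtsov, \emph{Bergman kernel from path integral}, Comm. Math. Phys. \textbf{293} (2010), 205--230.

\bibitem{Gil} P. B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

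\bibitem{JP} I. Jack and L. Parker, \emph{Proof of summed form of proper-time expansion for propagator in curved space-time}, Phys. Rev. D \textbf{31} (1985), 2439.

\bibitem{LLT} S. Li, Y. Li and X. Tang, \emph{Heat kernel and resurgence}, arXiv:2606.21909.

\bibitem{LX} K. Liu and H. Xu, \emph{Heat kernel coefficients on K\"ahler manifolds}, arXiv:1311.5510.

\bibitem{LX2} K. Liu and H. Xu, \emph{A proof of the spectral rigidity for complex projective space}, arXiv:2611.03536.

\bibitem{MP} S. Minakshisundaram and \AA. Pleijel, \emph{Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J. Math. \textbf{1} (1949), 242--256.

\bibitem{PT} L. Parker and D. J. Toms, \emph{New form for the coincidence limit of the Feynman propagator, or heat kernel, in curved spacetime}, Phys. Rev. D \textbf{31} (1985), 953.

\bibitem{Pol} I. Polterovich, \emph{Heat invariants of Riemannian manifolds}, Israel J. Math. \textbf{119} (2000), 239--252.

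\bibitem{Wei} G. Weingart, \emph{A characterization of the heat kernel coefficients}, arXiv:math/0105144.

\bibitem{Xu} H. Xu, \emph{A closed formula for the asymptotic expansion of the Bergman kernel}, Comm. Math. Phys. \textbf{314} (2012), 555--585.

\bibitem{Zei} D. Zeilberger, \emph{A combinatorial approach to matrix algebra}, Discrete Math. \textbf{56} (1985), 61--72.

\end{thebibliography}

\end{document}
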